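\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{{\bf 1}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Ima}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Long range dependence of subordinated Gaussian random fields by a rotation argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kulik and Spodarev which characterizes short range dependence of a subordinated Gaussian random field, possibly with heavy tails, by the convergence of a Hermite series. Rotating an arc of a circle and applying Bessel's inequality shows that both properties are equivalent to the integrability of the Gaussian covariance function. We also prove their limit theorem for random volatility fields, under weaker assumptions and without quoting any non--central limit theorem.

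AMS Subj. Class.: Primary 60G10; Secondary 60G60, 60G15, 60F05.
\end{abstract}

\section{Introduction}

Let $X=\{X_t,\,t\in T\}$ be a stationary random field on an unbounded set $T\subseteq\R^d$. When $\E X_0^2=+\infty$, the memory of $X$ cannot be read from a covariance function. Kulik and Spodarev \cite{KS} proposed to use the covariances of the indicators $\ind(X_t>u)$ instead; see Definition \ref{def:lrd}. Their notion was later studied for stable processes in \cite{MORS} and for infinitely divisible fields in \cite{MS24}. Related limit theorems for excursion sets are given in \cite{MS20}.

The main theorem on this notion, \cite[Theorem 3.6]{KS}, concerns fields $X_t=G(Y_t)$ with $Y$ Gaussian and $G$ strictly monotone. It says that $X$ has short memory if and only if a certain series converges for every finite measure on $\R$. The proof in \cite{KS}, the only one we know, evaluates a triple integral exactly. It represents the covariance of two indicators as an integral of the bivariate normal density \cite[Lemma 2]{BST}, expands this density in Hermite polynomials, and moves the resulting signed series through the integrals one at a time.

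In Section \ref{sec:lrd} we show that the exact evaluation is unnecessary. Each of the two quantities in the theorem is at most a constant times $\int_T|\cov(Y_0,Y_t)|\,dt$, and for a suitable point mass each is at least a constant times this integral. The proof uses neither the bivariate density nor a series expansion, and no limits are interchanged. It gives a simpler criterion and makes two hypotheses superfluous. The rotation argument behind it is borrowed from work on Gaussian noise sensitivity \cite{Kane,KO}. The resulting inequality (Lemma \ref{lem:arc}) is classical: it also follows from \cite[Lemma 2]{BST}, and its case of equality is Sheppard's formula \cite{Shep}.

Section \ref{sec:lt} treats the other principal result of \cite{KS}, the limit theorem for random volatility fields $G(Y_t)Z_t$ (Theorem 4.3 there). Its original proof needs a sixth moment type condition and a spectral density, and takes the non--central limit from \cite{LO,AO}. We keep the idea of conditioning on $Y$ from \cite{KS}, and the reduction to one Hermite polynomial from \cite{Taqqu,DM}. The limit for that polynomial is the theorem of Dobrushin and Major \cite{DM}. Since it carries most of the difficulty, we prove it too, by averaging the field over finitely many cubes. This is close in spirit to the approximation of multiple integrals by step functions in \cite{Surg} and to the $L^2$ Cauchy argument for fractional Brownian motion in \cite[Chapter 7]{Nourdin}.

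The two sections are independent of each other. Their proofs are collected in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $\nu_d$ be the Lebesgue measure and $\|\cdot\|$ the Euclidean norm on $\R^d$. Write $\varphi$ for the standard normal density and $\langle f,g\rangle_\varphi=\int_\R fg\varphi\,dx$. The Hermite polynomials $H_k=(-1)^k\varphi^{(k)}/\varphi$ form an orthogonal basis of $L^2_\varphi(\R)$ with $\langle H_k,H_k\rangle_\varphi=k!$. By their definition, $H_k(0)=0$ for odd $k$, and
\begin{equation}\label{eq:tail}
\int_x^\infty H_k(y)\varphi(y)\,dy=H_{k-1}(x)\varphi(x),\qquad k\ge1.
\end{equation}
Throughout, $Y$ is a stationary centered Gaussian field with unit variance and measurable covariance function $C_Y(t)=\E[Y_0Y_t]$.

The remaining facts are not used in the proof of Theorem \ref{thm:main}. The Wick powers of a centered Gaussian variable $V$ are defined by
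\[
\exp\big(aV-\tfrac12a^2\var V\big)=\sum_{k\ge0}\frac{a^k}{k!}\,\wick{V^k},\qquad a\in\R.
\]
Thus $\wick{V^k}$ is a polynomial in $V$ and $\var V$, and equals $\sigma^kH_k(V/\sigma)$ if $\var V=\sigma^2>0$. For jointly Gaussian $U,V$, the product of two such exponentials with parameters $a,b$ has mean $e^{ab\,\E[UV]}$. Comparing coefficients, we get
\begin{equation}\label{eq:wick}
\E\big[\wick{U^j}\;\wick{V^k}\big]=\delta_{jk}\,k!\,(\E[UV])^k .
\end{equation}
Hence, if $f\in L^2_\varphi(\R)$ is orthogonal to $H_0,\dots,H_{p-1}$, then
\begin{equation}\label{eq:rank}
\big|\E[f(Y_0)f(Y_t)]\big|=\Big|\sum_{k\ge p}\frac{\langle f,H_k\rangle_\varphi^2}{k!}\,C_Y^k(t)\Big|\le|C_Y(t)|^p\,\E f^2(Y_0).
\end{equation}

Let $I_q$ be the $q$--fold Wiener--It\^o integral with respect to Hermitian complex Gaussian white noise on $\R^d$ with control measure $\nu_d$; see \cite{Major}. On symmetric kernels $h\in L^2(\R^{dq})$ with $h(-\lambda)=\overline{h(\lambda)}$ it is real valued and linear, and $\E[I_q(h)I_q(h')]=q!\int h\overline{h'}$. The variables $I_1(e)$ are jointly Gaussian, and $I_q(e^{\otimes q})=\wick{I_1(e)^q}$.

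Finally, for $0<\eta<d$ put $\gamma=\Gamma((d-\eta)/2)/(2^\eta\pi^{d/2}\Gamma(\eta/2))$. The Fourier transform of the Riesz kernel \cite[Sections 5.9, 5.10]{LL} gives, for cubes $Q,Q'\subset\R^d$,
\begin{equation}\label{eq:riesz}
\gamma\int_{\R^d}\Big(\int_Q\int_{Q'}e^{i\langle\lambda,x-y\rangle}dy\,dx\Big)\|\lambda\|^{\eta-d}\,d\lambda=\int_Q\int_{Q'}\|x-y\|^{-\eta}\,dy\,dx .
\end{equation}

\section{Long range dependence}\label{sec:lrd}

Put $\cov_X(t,u,v)=\cov(\ind(X_0>u),\ind(X_t>v))$. For discrete $T$, read $\int_T dt$ as the sum over $t\in T\setminus\{0\}$.

\begin{definition}[\cite{KS}]\label{def:lrd}
The field $X$ is short range dependent (s.r.d.) if
\[
\sigma^2_{\mu,X}=\int_T\int_{\R^2}|\cov_X(t,u,v)|\,\mu(du)\,\mu(dv)\,dt
\]
is finite for all finite measures $\mu$ on $\R$, and long range dependent otherwise.
\end{definition}

\subsection{Subordinated Gaussian random fields}

Let $G:\R\to\R$ be strictly monotone, with inverse $G^{-1}$ on its range $\Ima G$. For a finite measure $\mu$ on $\R$ set
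\begin{gather*}
b_k(\mu)=\Big(\int_{\Ima G}H_k(G^{-1}(u))\,\varphi(G^{-1}(u))\,\mu(du)\Big)^2,\\
S_\mu=\sum_{k=1}^\infty\frac{b_{k-1}(\mu)}{k!}\int_T|C_Y(t)|\,C_Y^{k-1}(t)\,dt,
\end{gather*}
where a term with zero coefficient is zero. In \cite{KS}, $G^{-1}$ is written as the generalized inverse of $G$ or, for decreasing $G$, of $-G$. In the latter case it has to be evaluated at $-u$.

\begin{theorem}\label{thm:main}
Let $X_t=G(Y_t)$, $t\in T$, with $G$ strictly monotone. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $X$ is s.r.d.;
\item[{\rm (ii)}] the series $S_\mu$ converges to a finite value for every finite measure $\mu$;
\item[{\rm (iii)}] $\Lambda:=\int_T|C_Y(t)|\,dt<+\infty$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is \cite[Theorem 3.6]{KS}, where it is also assumed that $G$ is right--continuous and that $|C_Y(t)|<1$ for almost all $t\ne0$. The proof rests on the following bound.

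\begin{lemma}\label{lem:arc}
Let $U,V$ be jointly Gaussian $N(0,1)$ variables with correlation $\sin\theta$, $|\theta|\le\pi/2$. Then
\[
\big|\cov(\ind(U>x),\ind(V>y))\big|\le\frac{|\theta|}{2\pi},\qquad x,y\in[-\infty,+\infty],
\]
with equality for $x=y=0$.
\end{lemma}

\begin{proof}
Let $(\rho,\psi)$ be the polar coordinates of a standard normal vector in the plane, so that $\psi$ is uniform on the circle and independent of $\rho$. We may take $U=\rho\sin\psi$ and $V=\rho\cos(\psi-\theta)$. The variable $V'=\rho\cos\psi$ has the law of $V$ and is independent of $U$. So the covariance equals
\[
P(U>x,\,V>y)-P(U>x,\,V'>y).
\]
Given $\rho$, the event $\{V'>y\}$ says that $\psi$ lies in an arc, possibly empty or full. The event $\{V>y\}$ says that $\psi$ lies in the same arc rotated by $\theta$. The part of either arc outside the other has length at most $|\theta|$, which proves the bound. For $x=y=0$, the two probabilities are those of $\psi\in(0,\pi/2+\theta)$ and $\psi\in(0,\pi/2)$.
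\end{proof}

\section{Limit theorems}\label{sec:lt}

Let $X_t=G(Y_t)Z_t$, $t\in\Z^d$, where $G$ is now any Borel function and the $Z_t$ are i.i.d.\ and independent of $Y$. Let $g$ be a Borel function with
\[
\E g(X_0)=0,\qquad 0<\tau^2:=\E g^2(X_0)<+\infty .
\]
The function $\xi(y)=\E g(G(y)Z_0)$ belongs to $L^2_\varphi(\R)$ by Jensen's inequality. Put $J(k)=\langle\xi,H_k\rangle_\varphi$. Then $J(0)=0$, and the Hermite rank of $\xi$ is the least $k$ with $J(k)\neq0$. Set $W=[-1,1]^d$ and $W_n=[-n,n]^d\cap\Z^d$.

We shall use the condition
\begin{equation}\label{eq:regvar}
C_Y(t)=\|t\|^{-\eta}L(\|t\|),\quad t\neq0,\qquad 0<\eta<d/q,
\end{equation}
where $q\in\N$ and $L$ is slowly varying at infinity. Under it, define $a_n=n^{d-q\eta/2}L^{q/2}(n)$ and $R=I_q(h)$, where
\[
h(\lambda_1,\dots,\lambda_q)=\gamma^{q/2}\prod_{j=1}^q\|\lambda_j\|^{(\eta-d)/2}\int_We^{i\langle\lambda_1+\dots+\lambda_q,x\rangle}\,dx .
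\]

\begin{theorem}\label{thm:lt}
As $n\to\infty$, the following holds.
\begin{enumerate}
\item[{\rm (i)}] If $\xi=0$ a.e.\ and $C_Y(t)\to0$ as $\|t\|\to\infty$, then
\[
n^{-d/2}\sum_{t\in W_n}g(X_t)\tod{\cal N}(0,2^d\tau^2).
\]
\item[{\rm (ii)}] If $\xi$ has Hermite rank $q$ and \eqref{eq:regvar} holds, then
\[
a_n^{-1}\sum_{t\in W_n}g(X_t)\tod\frac{J(q)}{q!}\,R .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.3]{KS}, which assumes in addition a regular spectral density and a third moment of $\var(g(X_0)\mid Y_0)$. The factor $J(q)/q!$ is missing from the statement there. Replacing $g$ by $2g$ shows that a factor depending on $g$ is needed.
\end{remark}

Part (ii) will be reduced to the next lemma, whose first assertion is due to \cite{DM}.

\begin{lemma}\label{lem:DM}
Under \eqref{eq:regvar},
\[
a_n^{-1}\sum_{t\in W_n}H_q(Y_t)\tod R,\qquad a_n^{-2}\sum_{s,t\in W_n}|C_Y(s-t)|^{q+1}\to0 .
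\]
\end{lemma}

\section{Summary and outlook}

A strictly monotone function of a Gaussian field is s.r.d.\ exactly when the Gaussian covariance is integrable, and the median level $G(0)$ alone decides this. For random volatility fields, a second moment of $g(X_0)$ and the decay of $C_Y$ suffice for both limit regimes. The proof of Lemma \ref{lem:DM} uses only the convergence of the rescaled covariances in $L^q$, which suggests applying it to anisotropic fields.

\section{Appendix: Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu_0$ be the unit mass at $G(0)$.

(i)$\Leftrightarrow$(iii). Replacing $Y$ by $-Y$ and $G(y)$ by $G(-y)$ if necessary, we may assume for this equivalence that $G$ increases. Up to a null set, $\{X_t>u\}$ is then $\{Y_t>x\}$ for some $x=x(u)\in[-\infty,+\infty]$, and $x(G(0))=0$. Since $|\sin\theta|\le|\theta|\le\frac\pi2|\sin\theta|$ for $|\theta|\le\pi/2$, Lemma \ref{lem:arc} yields
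\[
\sigma^2_{\mu,X}\le\frac{\mu(\R)^2}{4}\,\Lambda\quad\text{for all }\mu,\qquad\quad\sigma^2_{\mu_0,X}\ge\frac{\Lambda}{2\pi}.
\]

(ii)$\Leftrightarrow$(iii). The function $F(y)=\mu\{u\in\Ima G:\ G^{-1}(u)<y\}$ takes values in $[0,\mu(\R)]$. By \eqref{eq:tail} and Fubini's theorem, $b_{k-1}(\mu)=\langle F,H_k\rangle_\varphi^2$. So Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{k\ge1}\frac{b_{k-1}(\mu)}{k!}\le\var F(Y_0)\le\frac{\mu(\R)^2}{4}.
\end{equation}
If $\Lambda<+\infty$, each integral in $S_\mu$ has modulus at most $\Lambda$, and $S_\mu$ converges absolutely. Conversely, $b_{k-1}(\mu_0)=H_{k-1}^2(0)/(2\pi)$ vanishes for even $k$. Hence all terms of $S_{\mu_0}$ are nonnegative, and the first one is $\Lambda/(2\pi)$.
\end{proof}

\begin{remark}
The identity $\sigma^2_{\mu,X}=S_\mu$ computed in \cite{KS} was not needed, but it is easily recovered when $\Lambda<+\infty$ and $\mu$ is carried by $\Ima G$. Put $r=C_Y(t)$. The function $z\mapsto P(Y_t>y\mid Y_0=z)$ is nondecreasing for $r\ge0$ and nonincreasing for $r\le0$, so $\cov_X(t,u,v)$ has the sign of $r$. Hence, by the expansion in \eqref{eq:rank},
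\[
\int_{\R^2}|\cov_X|\,d\mu\,d\mu=\operatorname{sgn}(r)\cov(F(Y_0),F(Y_t))=\sum_{k\ge1}\frac{b_{k-1}(\mu)}{k!}\,|r|\,r^{k-1},
\]
and \eqref{eq:bessel} allows termwise integration over $T$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:lt}]
Given $Y$, the variables $g(X_t)$ are independent.

(i) Put $N=(2n+1)^d$ and $\chi(y)=\E g^2(G(y)Z_0)$, so that $\E\chi(Y_0)=\tau^2$. Fix $z\in\R$ and let
\[
\phi_N(y)=\E e^{izg(G(y)Z_0)/\sqrt N},\qquad D_N(y)=N\big|\phi_N(y)-e^{-z^2\chi(y)/(2N)}\big| .
\]
For almost every $y$, the variable $g(G(y)Z_0)$ has mean zero and finite variance $\chi(y)$. Taylor's formula then gives $D_N(y)\to0$ and $D_N(y)\le z^2\chi(y)$, whence $\E D_N(Y_0)\to0$. Condition on $Y$ and use $|\prod\alpha_t-\prod\beta_t|\le\sum|\alpha_t-\beta_t|$ for numbers of modulus at most one. This gives
\[
\Big|\E\exp\Big(\frac{iz}{\sqrt N}\sum_{t\in W_n}g(X_t)\Big)-\E\exp\Big(-\frac{z^2}{2N}\sum_{t\in W_n}\chi(Y_t)\Big)\Big|\le\E D_N(Y_0)\to0 .
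\]
Next, $N^{-1}\sum_{t\in W_n}\chi(Y_t)\to\tau^2$ in $L^1$. Indeed, by \eqref{eq:rank} with $p=1$, the average of the truncated variables $\min(\chi(Y_t),M)$ has variance at most $M^2N^{-1}\sum_{t\in W_{2n}}|C_Y(t)|\to0$. The truncation error has mean $\E(\chi(Y_0)-M)^+$, which is small for large $M$. So both expectations above tend to $e^{-z^2\tau^2/2}$. It remains to note that $N/n^d\to2^d$.

(ii) Let $\varepsilon_t=g(X_t)-J(q)H_q(Y_t)/q!$. Then $\E\varepsilon_t^2=\tau^2-J(q)^2/q!\le\tau^2$. Moreover, $\E[\varepsilon_t\mid Y]=f(Y_t)$, where $f=\xi-J(q)H_q/q!$ is orthogonal to $H_0,\dots,H_q$ and $\E f^2(Y_0)\le\tau^2$. For $s\ne t$ we have $\E[\varepsilon_s\varepsilon_t]=\E[f(Y_s)f(Y_t)]$. Thus \eqref{eq:rank} shows that
\[
|\E[\varepsilon_s\varepsilon_t]|\le\tau^2\,|C_Y(s-t)|^{q+1}\qquad\text{for all }s,t .
\]
By the second assertion of Lemma \ref{lem:DM}, $a_n^{-1}\sum_{t\in W_n}\varepsilon_t\to0$ in $L^2$. The first assertion finishes the proof.
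\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:DM}]
{\it Rescaling.} For almost every $x\in W$ there is a unique lattice point $t_n(x)$ nearest to $(n+\frac12)x$. It lies in $W_n$, and each point of $W_n$ is attained on a set of volume $(n+\frac12)^{-d}$. For large $n$ put $c_n=n^{-\eta}L(n)>0$, so that $a_n=n^dc_n^{q/2}$, and let
\[
V_n(x)=c_n^{-1/2}\,Y_{t_n(x)},\qquad\kappa_n(x,y)=\E[V_n(x)V_n(y)],\qquad\kappa(x,y)=\|x-y\|^{-\eta}.
\]
We use two standard properties of slow variation \cite[Theorems 1.2.1, 1.5.6]{BGT}. First, $L(un)/L(n)\to1$ locally uniformly in $u>0$. Hence $\kappa_n\to\kappa$ a.e. Second, for $\delta>0$ we have Potter's bound $L(u)/L(n)\le2\max\{(u/n)^\delta,(n/u)^\delta\}$ for $u,n\ge u_0(\delta)$. Choose $\delta$ with $q(\eta+\delta)<d$. For large $n$ and some constant $K$,
\[
|C_Y(t)|/c_n\le K\big(n/(\|t\|+\sqrt d)\big)^{\eta+\delta},\qquad t\in W_{2n},
\]
where the points with $\|t\|<u_0$ are covered by $|C_Y|\le1$ and $1/c_n\le n^{\eta+\delta}$. Since $n\|x-y\|\le\|t_n(x)-t_n(y)\|+\sqrt d$, we get $|\kappa_n(x,y)|\le K\|x-y\|^{-\eta-\delta}$. By dominated convergence,
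\begin{equation}\label{eq:Lq}
\kappa_n\to\kappa\ \text{ in }L^q(W^2),\qquad\int_{W^2}|\kappa_n|^q\,|c_n\kappa_n|\to0,
\end{equation}
because $|c_n\kappa_n|\le1$ and $c_n\to0$. Up to the factor $(1+\frac1{2n})^{2d}$, the last integral is the second expression in the lemma. Up to the factor $(1+\frac1{2n})^{d}$, the first expression is $T_n=\int_W\wick{V_n(x)^q}\,dx$.

{\it Averaging.} Divide $W$ into $2^{md}$ congruent cubes, called the cubes of level $m$. For $f\in L^q(W^2)$, let $f^{m,l}$ be obtained by averaging $f$ over the cubes of level $m$ in $x$ and of level $l$ in $y$. Level $\infty$ means no averaging. These operations are contractions of $L^q(W^2)$. As $m,l\to\infty$, the value $\infty$ being allowed, $f^{m,l}\to f$ for continuous $f$, and hence for all $f\in L^q(W^2)$. Therefore
\begin{equation}\label{eq:A}
A(m,l):=q!\int_{W^2}(\kappa^{m,l})^q\longrightarrow A(\infty,\infty)<+\infty,\qquad m,l\to\infty .
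\end{equation}
Let $V_{n,Q}$ be the average of $V_n$ over $Q$. Summing over the cubes of level $m$, put
\[
T_{n,m}=\sum_Q\nu_d(Q)\,\wick{V_{n,Q}^q},\qquad T_{n,\infty}=T_n .
\]
By \eqref{eq:wick} and \eqref{eq:Lq}, $\E[T_{n,m}T_{n,l}]=q!\int_{W^2}(\kappa_n^{m,l})^q\to A(m,l)$ as $n\to\infty$. So \eqref{eq:A} gives
\begin{equation}\label{eq:approx}
\lim_{m\to\infty}\lim_{n\to\infty}\E(T_n-T_{n,m})^2=0 .
\end{equation}

{\it The limit.} Let $U_Q=I_1(e_Q)$, where
\[
e_Q(\lambda)=\gamma^{1/2}\|\lambda\|^{(\eta-d)/2}\,\frac1{\nu_d(Q)}\int_Qe^{i\langle\lambda,x\rangle}\,dx .
\]
By \eqref{eq:riesz}, $\E[U_QU_{Q'}]$ is the average of $\kappa$ over $Q\times Q'$. By \eqref{eq:Lq}, this is the limit of $\E[V_{n,Q}V_{n,Q'}]$. For fixed $m$, the finite Gaussian vector $(V_{n,Q})_Q$ thus converges in law to $(U_Q)_Q$, together with its variances. Consequently,
\[
T_{n,m}\tod R_m:=\sum_Q\nu_d(Q)\,\wick{U_Q^q}=I_q(h_m),\qquad h_m=\sum_Q\nu_d(Q)\,e_Q^{\otimes q}.
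\]
By \eqref{eq:wick}, $\E[R_mR_l]=A(m,l)$, so $(h_m)$ is a Cauchy sequence in $L^2(\R^{dq})$ by \eqref{eq:A}. Also $h_m\to h$ a.e., since $x\mapsto e^{i\langle\lambda,x\rangle}$ is uniformly continuous. Hence $h\in L^2(\R^{dq})$ and $R_m\to R$ in $L^2$. Together with \eqref{eq:approx}, this yields $T_n\tod R$.
\end{proof}

\end{document}
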